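\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\ft}{\widetilde f}
\newcommand{\lt}{\widetilde \Lambda}

\title[A short proof of ergodicity in hyperbolic 3-manifolds]{A short proof of ergodicity for partially hyperbolic diffeomorphisms in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

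\begin{abstract}
Fenley and Potrie proved that non-wandering partially hyperbolic diffeomorphisms of closed hyperbolic 3-manifolds are accessible, so that the conservative ones of class $C^{1+}$ are ergodic. We give a short proof of this theorem, which uses no classification of partially hyperbolic diffeomorphisms, no branching foliations and no pseudo-Anosov flows. The new step maps a lifted $su$-leaf to the sphere at infinity by the two endpoints of each orbit, and derives a contradiction from plane topology.
\end{abstract}

\maketitle

\section{Introduction}

Hopf's argument proves ergodicity by propagating Birkhoff averages along stable and unstable leaves. For a partially hyperbolic diffeomorphism these leaves miss the center direction, and since the work of Grayson, Pugh and Shub \cite{GPS} the missing direction has been recovered through \emph{accessibility}. In dimension 3, Hertz, Hertz and Ures \cite{HHU-dim3} conjectured that ergodicity can fail only on a short list of manifolds. The case of hyperbolic manifolds was settled by Fenley and Potrie \cite{FP}. The purpose of this article is to give a short proof of their result.

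\begin{teoA}
On a closed hyperbolic 3-manifold, every partially hyperbolic diffeomorphism of class $C^{1+}$ that preserves a volume form is a $K$-system for that volume. In particular it is ergodic and mixing.
\end{teoA}

By a theorem of Burns and Wilkinson (see subsection \ref{ss.ergodicity}), this follows from a topological statement, also due to Fenley and Potrie.

\begin{teoB}
On a closed hyperbolic 3-manifold, every $C^1$ partially hyperbolic diffeomorphism without wandering points is accessible.
\end{teoB}

The proof in \cite{FP} starts from the invariant lamination that \cite{HHU-dim3} associates with a non-accessible diffeomorphism. To rule out this lamination, it uses the branching foliations of Burago and Ivanov \cite{BI}, the classification results of Barthelm\'e, Fenley, Frankel and Potrie \cite{BFFP,BFFP2}, Candel's uniformization theorem \cite{Candel}, and a comparison of regulating pseudo-Anosov flows.

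Later work gives other proofs, as special cases of more general theorems. Partially hyperbolic diffeomorphisms of hyperbolic 3-manifolds are collapsed Anosov flows \cite{FP-pA}, and accessibility of these is established in \cite{FP-CAF}, and in \cite{FU-CAF} without any recurrence hypothesis. The classification in \cite{FP-full} settles the whole conjecture. Feng and Ures \cite{FU-id} treat all non-wandering diffeomorphisms homotopic to the identity, using branching foliations and the Gromov hyperbolicity of leaves.

We start from the same lamination as \cite{FP}. Beyond it, we quote only classical results: Mostow rigidity, the theorems of Novikov and Rosenberg on foliations, the Poincar\'e--Bendixson theorem, and the Morse lemma in $\HH^3$. The new argument is in section \ref{s.TR}. It replaces the analysis of the translation case in \cite[\S 7]{FP}, together with the classification on which that analysis rests. The other steps are direct proofs of known statements, whose sources are given in subsection \ref{ss.strategy}. We do not address the results of \cite{FP} on manifolds that are not hyperbolic.

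\section{Setting and strategy}\label{s.setting}

\subsection{Definitions}

Throughout, $M$ is a closed connected hyperbolic 3-manifold. Its universal cover is $\HH^3$, with distance $d$. For subsets $X,Y$ of $\HH^3$ we write $d(X,Y)$ for the infimum of the distances between their points. A tilde denotes a lift to $\HH^3$.

A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if $TM$ is the direct sum of three continuous $Df$-invariant line fields $E^s,E^c,E^u$ such that, for some $n\geq 1$ and at every point,
\[
\|Df^n|_{E^s}\|<\min\{1,\|Df^n|_{E^c}\|\}
\quad\text{and}\quad
\|Df^n|_{E^u}\|>\max\{1,\|Df^n|_{E^c}\|\}.
\]
The fields $E^s$ and $E^u$ integrate uniquely to the \emph{stable} and \emph{unstable} foliations. Their leaves are complete $C^1$ lines, and in particular none of them is a circle.

The \emph{accessibility class} of a point is the set of points reached from it by finite concatenations of stable and unstable arcs. If there is only one class, $f$ is \emph{accessible}. We call $f$ \emph{non-wandering} if each non-empty open set meets one of its forward iterates. This holds when $f$ preserves a volume form, by Poincar\'e recurrence. Class $C^{1+}$ means that $Df$ is H\"older continuous.

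\subsection{Ergodicity}\label{ss.ergodicity}

Theorem A follows at once from Theorem B and the next result.

\begin{theorem}[Burns--Wilkinson \cite{BW}]
An accessible, volume preserving, partially hyperbolic diffeomorphism of class $C^{1+}$ with one-dimensional center is a $K$-system.
\end{theorem}

\subsection{Accessibility}

By an \emph{invariant $su$-lamination} we mean a non-empty compact $f$-invariant union of non-open accessibility classes. It may be all of $M$.

\begin{theorem}[Hertz--Hertz--Ures \cite{HHU-Ergo,HHU-dim3}]\label{t.HHU}
Let $f$ be a non-wandering partially hyperbolic diffeomorphism of $M$, with $E^s,E^c,E^u$ oriented. If $f$ is not accessible, then it has an invariant $su$-lamination. Every invariant $su$-lamination $\Lambda$ has the following properties.
\begin{enumerate}[(i)]
\item The accessibility classes in $\Lambda$ are the leaves of a lamination by $C^1$ surfaces tangent to $E^s\oplus E^u$. No leaf is compact.
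\item The completion of each component of $M\setminus\Lambda$ is a product $\Sigma\times[0,1]$ with fibers tangent to $E^c$. Adding the surfaces $\Sigma\times\{t\}$ extends $\Lambda$ to a transversely oriented foliation $\cF$ of $M$.
\end{enumerate}
\end{theorem}

Compact leaves are absent because they would produce an incompressible torus in $M$. The paper \cite{HHU-dim3} is written for conservative maps, which suffices for Theorem A. Its proof uses only that $f$ is non-wandering, and the result is recorded in that form in \cite[\S 2.3]{FP}.

Every leaf of $\cF$ is homeomorphic to a leaf of $\Lambda$. We do not need $\cF$ to be $f$-invariant.

\subsection{Strategy of the proof}\label{ss.strategy}

After passing to an iterate, $f$ has a lift $\ft$ at bounded distance from the identity. If $f$ is not accessible, then either $\ft$ fixes all the lifted leaves of some invariant $su$-lamination, or the iterates of a lifted leaf $L$ move apart at a linear rate. This is a weak form of a dichotomy from \cite[\S 3]{BFFP}, and the division into two cases follows \cite{FP}.

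In the first case, some fixed leaf is also preserved by a deck transformation. We exclude this with a theorem of Mendes \cite{Mendes} on Anosov maps of the plane, followed by a graph transform. This use of Mendes' theorem comes from Hammerlindl, Rodriguez Hertz and Ures \cite{HRHU}, and \cite[\S 4]{FP} reports that Hammerlindl obtained from it a simpler proof of the first case. The graph transform is used similarly in \cite{BFFP,FP}, where our strip $W$ appears as an axis in a leaf space. We include full proofs, also of the part of Mendes' theorem that we need.

In the second case, orbits of points of $L$ are quasigeodesics. Their endpoints define maps $e^+$ and $e^-$ from $L$ to the sphere at infinity, constant on stable and unstable leaves respectively. These maps approach each other at infinity in $L$, yet their images are disjoint. This forces every stable leaf of $L$ to meet every unstable leaf, and then both maps must equal the same constant.

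Endpoint maps are a standard tool for quasigeodesic flows \cite{Calegari}, where their agreement at infinity is due to Frankel \cite{Frankel}. For homeomorphisms they are studied in \cite{GMP}. The disjointness of the images is akin to two facts about regulating pseudo-Anosov flows of uniform foliations: they are quasigeodesic \cite{Thurston} and have no perfect fits \cite{Fenley}. We use none of these results. Our contribution is to apply the endpoint maps of $\ft$ directly to an $su$-leaf.

\section{Preliminaries and reductions}

\subsection{Mostow rigidity and good lifts}

Following \cite{BFFP}, a lift $\ft$ of $f$ to $\HH^3$ is \emph{good} if it commutes with all deck transformations. By compactness of $M$, there is then $K>0$ such that
\[
d(x,\ft x)<K\qquad\text{for all }x\in\HH^3.
\]

\begin{lemma}\label{l.reduction}
It suffices to prove Theorem B under the following assumptions:
\begin{itemize}
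\item $f$ has a good lift $\ft$;
\item $E^s,E^c,E^u$ are oriented, and $Df$ preserves their orientations;
\item $\|Df|_{E^s}\|\leq\frac12$ and $\|Df^{-1}|_{E^u}\|\leq\frac12$ in the hyperbolic metric.
\end{itemize}
\end{lemma}

\begin{proof}
By Mostow rigidity \cite{Mostow}, $\mathrm{Out}(\pi_1(M))$ is finite, so an iterate of $f$ is homotopic to the identity. Lifting the homotopy gives a good lift of this iterate. It descends to a connected finite cover on which the three bundles are orientable, and a further iterate has all the stated properties. If the new map is accessible, then so is $f$.

It remains to check that if $f$ is non-wandering and $g$ is a lift of $f$ to a finite cover $p:M'\to M$, possibly trivial, then each $g^k$, $k\geq1$, is non-wandering. Let $U\subset M'$ be open and non-empty. By Baire's theorem the recurrent points of $f$ are dense, so some $x$ satisfies $f^n(x)\in p(U)$ for infinitely many $n>0$. For each such $n$, the map $g^n$ sends a point of the finite set $p^{-1}(x)$ into $U$. Hence one forward $g$-orbit visits $U$ infinitely often. Two of its visiting times are congruent modulo $k$, so $U$ meets a forward iterate of itself under $g^k$.
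\end{proof}

From now on $f$ is non-wandering and satisfies these assumptions.

\subsection{Foliations without compact leaves}

\begin{theorem}\label{t.classical}
Let $\cF$ be a transversely oriented $C^0$ foliation by surfaces of a closed connected orientable 3-manifold, with no compact leaves.
\begin{enumerate}[(i)]
\item In the universal cover, each leaf is a properly embedded plane and meets each transversal at most once.
\item Any leaf of $\cF$ can be joined to any leaf of $\cF$ by a positive transversal.
\item If all leaves of $\cF$ are planes, then the manifold is the 3-torus.
\end{enumerate}
\end{theorem}

Items (i) and (ii) are due to Novikov \cite{Novikov}; see \cite{CandelConlon}, and \cite{Solodov} for the $C^0$ case. For (ii), recall that the set of points reached from a given leaf by positive transversals is open and has only compact leaves in its boundary. Item (iii) is Rosenberg's theorem \cite{Rosenberg}; for the $C^0$ case see \cite{Gabai} and \cite[Theorem 1]{Li}.

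Let $\cF$ be such a foliation of $M$. Each leaf $L$ of $\wcF$ separates $\HH^3$ into two open \emph{sides}, $L^+$ and $L^-$. If a positive transversal runs from $L$ to another leaf $E$, then $E^+\subset L^+$. The next statement is the big half-space lemma of \cite{BFFP,BFFP2}.

\begin{lemma}\label{l.big}
Both sides of every leaf $L$ of $\wcF$ contain arbitrarily large balls.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $L^+$. Let $\cC$ be a maximal family of leaves whose positive sides are totally ordered by inclusion, and let $V$ be the union of these sides. We claim that $V=\HH^3$.

If not, take $x\in\partial V$, a foliation box $B$ around $x$, and the leaf $E_0$ through a plaque of $B$ below $x$. Some $E\in\cC$ has $E^+\cap B\neq\emptyset$. Since $x\notin E^+$, any such $E$ meets $B$ in a plaque that is not below $x$, and so $E^+\subset E_0^+$. The remaining members of $\cC$ have smaller positive sides. Thus $V\cup\{x\}\subset E_0^+$, which contradicts maximality.

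Any closed ball therefore lies in $E^+$ for some leaf $E$. By Theorem \ref{t.classical}(ii), a positive transversal runs from $L$ to $\gamma E$ for some deck transformation $\gamma$. Then $\gamma E^+\subset L^+$, so $L^+$ contains a ball of the same radius.
\end{proof}

\subsection{A dichotomy for laminations}

\begin{proposition}\label{p.dich}
Let $\Lambda$ be an invariant $su$-lamination. One of the following holds.
\begin{enumerate}[(I)]
\item There is an invariant $su$-lamination $\Lambda_0\subset\Lambda$ such that $\ft$ fixes every leaf of $\lt_0$.
\item There is $\delta>0$ such that $d(\ft^{2m}L,\ft^{2n}L)\geq\delta|n-m|$ for every leaf $L$ of $\lt$ and all $m,n\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be a leaf of $\lt$ with $\ft L\neq L$. Let $H$ be the side of $L$ that contains $\ft L$, and let $H'$ be the other side. By Theorem \ref{t.HHU} and Lemma \ref{l.big}, $H'$ contains a ball of radius $K$, so it meets $\ft H'$. The connected set $\overline{H'}$ misses $\ft L$, so $\overline{H'}\subset\ft H'$. Taking complements,
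\begin{equation}\label{eq.nested}
\ft(\overline H)\subset H .
\end{equation}
Hence $N=\ft^{-1}(H)\setminus\ft(\overline H)$ is an open neighborhood of $L$. It contains every leaf of $\lt$ that it meets, and it is disjoint from $\ft^2N\subset\ft H$. Writing $L_x$ for the leaf through $x$, we get
\begin{equation}\label{eq.gap}
d(x,\ft^2L_x)\ \geq\ d(x,\HH^3\setminus N)\ >\ 0\qquad\text{for all }x\in N\cap\lt .
\end{equation}

In particular, the union of the leaves fixed by $\ft$ is closed. It is invariant under $\ft$ and under deck transformations, so (I) holds if it is non-empty.

If it is empty, then by \eqref{eq.gap} the function $x\mapsto d(x,\ft^2L_x)$ on $\lt$ is locally bounded away from zero. It is invariant under deck transformations and $\Lambda$ is compact, so it has a lower bound $\delta>0$. By \eqref{eq.nested}, a path from $\ft^{2m}L$ to $\ft^{2n}L$ crosses the intermediate leaves $\ft^{2i}L$ in turn. Its length is thus at least $\delta|n-m|$, and (II) holds.
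\end{proof}

\subsection{The strong foliations inside a leaf}

Let $L$ be a lifted leaf of an invariant $su$-lamination. It is a properly embedded plane, on which the stable and unstable leaves form two transverse oriented foliations. We denote the leaves through $x$ by $s(x)$ and $u(x)$. They are the orbits of continuous unit speed flows $\phi^s$ and $\phi^u$. A \emph{box} is a compact rectangle in which the two foliations are horizontal and vertical. We use the following standard facts.

\begin{enumerate}
\item[(P1)] A stable leaf and an unstable leaf of $L$ meet at most once, by the Poincar\'e--Bendixson theorem.
\item[(P2)] Consequently, each leaf meets each box in at most one segment. So the leaves are properly embedded lines, each separates $L$ into two sides, and the leaf arcs contained in a given compact set have bounded length.
\item[(P3)] By transversality, the set
\[
P=\{(x,y)\in L\times L\ :\ s(x)\cap u(y)\neq\emptyset\}
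\]
is open, and the intersection point depends continuously on $(x,y)\in P$.
\end{enumerate}

\section{Proof of Theorem B}

Suppose that $f$ is not accessible. Theorem \ref{t.HHU} gives an invariant $su$-lamination $\Lambda$, and we consider the two cases of Proposition \ref{p.dich}.

\medskip
\noindent\textbf{Case I} -- \emph{The lift $\ft$ fixes every leaf of $\lt_0$.}

Extend $\Lambda_0$ to a foliation by Theorem \ref{t.HHU}. Since $M$ is not the 3-torus, Theorem \ref{t.classical}(iii) shows that some leaf of this foliation, and hence some leaf of $\Lambda_0$, is not a plane. A lift of that leaf is a plane, so it is preserved by a non-trivial deck transformation. This contradicts the following proposition, proved in section \ref{s.FL}.

\begin{proposition}\label{p.fixed}
No lifted leaf of an invariant $su$-lamination is preserved both by $\ft$ and by a non-trivial deck transformation.
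\end{proposition}

\noindent\textbf{Case II} -- \emph{The iterates of each leaf of $\lt$ under $\ft^2$ separate linearly.}

The map $f^2$ also satisfies our standing assumptions. Applied to it, the next proposition gives a contradiction. It is proved in section \ref{s.TR}.

\begin{proposition}\label{p.transl}
No lifted leaf $L$ of an invariant $su$-lamination satisfies, for some $\delta>0$,
\begin{equation}\label{eq.linear}
d(\ft^mL,\ft^nL)\geq\delta|n-m|\qquad\text{for all }m,n\in\ZZ .
\end{equation}
\end{proposition}

Theorem B, and with it Theorem A, is thus reduced to these two propositions.

\section{Case I -- Fixed leaves}\label{s.FL}

\noindent\textbf{Assumption in section \ref{s.FL}} -- Contrary to Proposition \ref{p.fixed}, a lifted leaf $L$ satisfies $\ft L=L=\gamma L$, where $\gamma$ is a non-trivial deck transformation.

\medskip
Let $\cH$ be the set of maps $\gamma^k\ft^m:L\to L$ with $k\in\ZZ$ and $m\geq1$. Each $h\in\cH$ commutes with $\gamma$ and preserves both oriented foliations. It multiplies stable lengths by at most $\frac12$ and unstable lengths by at least $2$. In particular, an $h$-invariant stable or unstable leaf contains exactly one fixed point of $h$.

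\subsection{There are no invariant stable leaves}

\begin{lemma}\label{l.half}
Let $V\subset L$ be a non-empty open connected union of stable leaves. For a stable leaf $S\subset\partial V$, let $H_S$ be the closed half-plane bounded by $S$ that misses $V$. Then the sets $H_S$ are the components of $L\setminus V$. The same holds for unstable leaves.
\end{lemma}

\begin{proof}
The set $\partial V$ is a union of stable leaves. Since $\overline V\cap H_S=S$, the half-planes $H_S$ are pairwise disjoint. A box meets at most two leaves of $\partial V$, because among three leaves through a box one separates the other two. Hence the $H_S$ form a locally finite family, and each $V\cup H_S$ is open. So $V\cup\bigcup_S H_S$ is open and closed, and equals $L$.
\end{proof}

The first assertion below is due to Mendes \cite{Mendes}.

\begin{lemma}\label{l.mendes}
A map $h\in\cH$ has at most one fixed point. Consequently, it preserves no stable leaf.
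\end{lemma}

\begin{proof}
An invariant stable leaf would contain a fixed point $p$, and $\gamma p$ would be a second fixed point. So it is enough to prove the first assertion.

If $p\neq q$ are fixed points, then $u(p)\cap s(q)=\emptyset$. Indeed, an intersection point would be fixed by (P1), and so equal to both $p$ and $q$.

Suppose that such $p,q$ exist. Let $V$ be the union of the stable leaves that meet $u(p)$. It is open, connected and $h$-invariant, and $q\notin V$. The component of $L\setminus V$ containing $q$ is invariant. By Lemma \ref{l.half}, its boundary is an invariant stable leaf. Replacing $q$ by the fixed point on this leaf, we may assume that $q\in\partial V$. Then $u(q)$ meets $V$, so there is a stable arc $J$ from a point $a\in u(p)$ to a point $b\in u(q)$.

Now let $V'$ be the union of the unstable leaves that meet $s(p)$. It contains $a$ but not $b$. Let $z$ be the first point of $J$ outside $V'$. By Lemma \ref{l.half}, $u(z)$ bounds a component $H$ of $L\setminus V'$. Since $J$ meets $u(z)$ only once, $b$ lies in $H$, and hence so does $q$. Therefore $H$ and $u(z)$ are invariant, and $u(z)$ contains a fixed point $r$.

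Take $w\in J$ strictly between $a$ and $z$ and close to $z$. The leaf $U=u(w)$ meets $s(p)$ because $w\in V'$, and it meets $s(r)$ by (P3). It separates $a$ from $z$, hence $p$ from $r$. As $h$ contracts $s(p)$ towards $p$, the leaf $hU$ has a point on the side of $U$ that contains $p$. As $h$ contracts $s(r)$ towards $r$, it also has a point on the side that contains $r$. But unstable leaves do not cross.
\end{proof}

\subsection{An invariant strip}

The map $\gamma$ has infinite order and preserves the orientation of $L$, so $A=L/\langle\gamma\rangle$ is an open annulus. It inherits the two foliations. They have no closed leaves, since there are none in $M$. The Poincar\'e--Bendixson theorem then gives:
\begin{equation}\label{eq.escape}
\text{no stable or unstable half-leaf of $A$ stays in a compact set.}
\end{equation}

\begin{lemma}\label{l.pigeon}
There are $h\in\cH$, a stable leaf $S$ of $L$, and an unstable arc $I$ from $S$ to $hS$.
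\end{lemma}

\begin{proof}
Let $g$ be the homeomorphism of $A$ induced by $\ft$. Take an essential simple closed curve $c\subset A$, and cover it by finitely many boxes, say $n$. Choose a compact essential annulus $A'\subset A$ whose interior contains $c,g(c),\dots,g^n(c)$.

By \eqref{eq.escape} and compactness, the stable arcs contained in $A'$ have bounded length. For each of the two boundary circles of $A'$, consider the set of points joined to it by a stable arc in $A'$, possibly of length zero. These two sets are closed and non-empty, and they cover $A'$. Hence they intersect, and some stable arc $J\subset A'$ meets both boundary circles.

The arc $J$ meets each of the curves $g^i(c)$, $0\leq i\leq n$. So the $n+1$ arcs $g^{-i}(J)$ all meet $c$, and two of them meet the same box. This gives an unstable arc from a stable leaf $T$ of $A$ to $g^m(T)$, for some $m\geq1$. A lift of this arc runs from a stable leaf $S$ of $L$ to $\gamma^k\ft^mS$, for some $k\in\ZZ$.
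\end{proof}

Fix such $h$, $S$ and $I$.

\begin{lemma}\label{l.strip}
There is an open union $W\subset L$ of stable leaves whose leaf space is homeomorphic to $\RR$, and such that $hW=W=\gamma W$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.mendes}, $hS\neq S$, so $I$ is not a point. Parametrize it by $[0,1]$, and put
\[
S_{n+t}=s(h^nI(t)),\qquad n\in\ZZ,\ t\in[0,1].
\]
This is consistent at the integers, and $hS_t=S_{t+1}$. The orientation of $E^u$ gives each stable leaf a positive side, and all the arcs $h^nI$ point in the same direction. So the positive sides of the leaves $S_t$ are strictly monotone in $t$. Thus these leaves are distinct, and $S_t$ separates $S_a$ from $S_b$ whenever $a<t<b$. The leaves close to $S_n$ meet $h^{n-1}I$ or $h^nI$, according to their side. Hence $W=\bigcup_tS_t$ is open, connected and $h$-invariant, and $t$ identifies its leaf space with $\RR$.

The set $\gamma W$ is also connected and $h$-invariant. If it missed $W$, the component of $L\setminus W$ containing it would be $h$-invariant. By Lemma \ref{l.half}, $h$ would then preserve a stable leaf, contrary to Lemma \ref{l.mendes}. So $\gamma W$ contains some $S_t$, and hence all the leaves $S_{t+n}$, $n\in\ZZ$. Being a connected union of leaves, it also contains every leaf that separates two of these. Therefore $W\subset\gamma W$. The same argument applies to $\gamma^{-1}$, so $\gamma W=W$.
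\end{proof}

\begin{proof}[Proof of Proposition \ref{p.fixed}]
Since $\gamma$ preserves no stable leaf, it acts on the leaf space of $W$ without fixed points, and the quotient is a circle. The flow $\phi^s$ makes the open set $W/\langle\gamma\rangle\subset A$ a principal $\RR$-bundle over this circle. Such a bundle is trivial. So we identify it with $S^1\times\RR$, the stable leaves being the vertical lines parametrized by arc length.

Denote again by $h$ the induced homeomorphism of $A$. It permutes the vertical lines and contracts them by a factor at most $\frac12$. It therefore acts as a contraction on the complete space of graphs of continuous functions $S^1\to\RR$, and preserves one graph $C$. Let $\rho$ be the vertical distance to $C$ in $S^1\times\RR$, so that $\rho\circ h\leq\frac12\rho$.

Let $x\in C$, and let $y$ be any point of the unstable leaf of $x$ in $A$. The distance from $h^{-n}y$ to $h^{-n}x\in C$ tends to zero, and $\{\rho<1\}$ is a neighborhood of the compact set $C$. So $\rho(h^{-n}y)$ is defined and less than $1$ for all large $n$. Then $\rho(y)$ is defined and less than $2^{-n}$ for all large $n$, that is, $y\in C$. Thus $C$ contains a whole unstable leaf, which contradicts \eqref{eq.escape}.
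\end{proof}

\section{Case II -- Translation case}\label{s.TR}

\noindent\textbf{Assumption in section \ref{s.TR}} -- Contrary to Proposition \ref{p.transl}, a lifted leaf $L$ satisfies \eqref{eq.linear}.

\subsection{Endpoints of orbits}

We use the unit ball model of $\HH^3$, with center at a point $o\in L$. Let $|\cdot|$ be the Euclidean norm and $S^2$ the sphere at infinity.

\begin{lemma}\label{l.endpoints}
The limits $e^\pm(x)=\lim_{n\to\pm\infty}\ft^nx$ exist and define continuous maps $e^\pm:L\to S^2$. Moreover:
\begin{enumerate}[(i)]
\item $e^+$ is constant on stable leaves and $e^-$ is constant on unstable leaves;
\item $|e^+(x)-e^-(x)|\to0$ as $x$ leaves every compact subset of $L$;
\item $e^+(L)\cap e^-(L)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
At hyperbolic distance $r$ from $o$, the Euclidean length element is at most $2\exp(-r)$ times the hyperbolic one. Since $d(z,\ft z)<K$, there is a constant $K_1$ such that
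\[
|\ft z-z|\leq K_1\exp(-d(o,z))\qquad\text{for all }z\in\HH^3.
\]
For $x\in L$ and $n\in\ZZ$, put $a_n(x)=|\ft^{n+1}x-\ft^nx|$. By \eqref{eq.linear} we have $d(o,\ft^nx)\geq\delta|n|$, so
\begin{equation}\label{eq.dominated}
a_n(x)\leq K_1\exp(-\delta|n|).
\end{equation}
Hence both limits exist uniformly on $L$, are continuous, and lie in $S^2$.

(i) If $y\in s(x)$, then $d(\ft^nx,\ft^ny)\to0$ as $n\to+\infty$, so $e^+(x)=e^+(y)$. The case of $e^-$ is symmetric.

(ii) We have $|e^+(x)-e^-(x)|\leq\sum_{n\in\ZZ}a_n(x)$. As $x$ leaves every compact subset of $L$, the distance $d(o,x)$ tends to infinity, because $L$ is properly embedded. Since $d(o,\ft^nx)\geq d(o,x)-K|n|$, each term $a_n(x)$ tends to zero. By \eqref{eq.dominated} and dominated convergence, so does the sum.

(iii) Given $x,y\in L$, put $z_n=\ft^nx$ for $n\geq0$ and $z_n=\ft^ny$ for $n<0$. Then $z_n\in\ft^nL$ for every $n$, so
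\[
\delta|n-m|\ \leq\ d(z_m,z_n)\ \leq\ K|n-m|+d(x,y).
\]
Thus $(z_n)_{n\in\ZZ}$ is a quasigeodesic. By the Morse lemma \cite[Chapter III.H]{BH}, its two ends converge to distinct points of $S^2$. These points are $e^+(x)$ and $e^-(y)$.
\end{proof}

From here on we use only this lemma and (P1)--(P3).

\subsection{Global product structure}

\begin{lemma}\label{l.product}
Every stable leaf of $L$ meets every unstable leaf of $L$.
\end{lemma}

\begin{proof}
The set $P$ of (P3) is open and contains the diagonal. As $L\times L$ is connected, it suffices to show that $P$ is closed.

Let $D\subset L$ be a compact disk, and put
\[
\widehat D=\{w\in L\ :\ e^+(w)\in e^+(D)\ \text{ and }\ e^-(w)\in e^-(D)\}.
\]
By Lemma \ref{l.endpoints}(iii), the compact sets $e^+(D)$ and $e^-(D)$ are disjoint. So $|e^+-e^-|$ is bounded away from zero on the closed set $\widehat D$. By Lemma \ref{l.endpoints}(ii), $\widehat D$ is compact.

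Suppose that $x,y\in D$ and $z\in s(x)\cap u(y)$. We claim that the stable arc from $x$ to $z$ lies in $\widehat D$. Its endpoints do, by Lemma \ref{l.endpoints}(i). Let $w$ be an interior point of the arc. The leaf $u(w)$ separates $x$ from $z$ and is disjoint from $u(z)=u(y)$. So it separates $x$ from $y$, and must meet $D$. Therefore $e^-(w)\in e^-(D)$. Also $e^+(w)=e^+(x)\in e^+(D)$, which proves the claim. Symmetrically, the unstable arc from $y$ to $z$ lies in $\widehat D$. By (P2), the lengths of both arcs are bounded in terms of $D$ alone.

Now let $(x_n,y_n)\in P$ converge to $(x,y)$, and choose $D$ containing all the points $x_n,y_n$. Then $\phi^s_{\sigma_n}(x_n)=\phi^u_{\tau_n}(y_n)$ for bounded sequences $\sigma_n,\tau_n$. Passing to a subsequence, we obtain $\phi^s_\sigma(x)=\phi^u_\tau(y)$ for some $\sigma,\tau\in\RR$. So $(x,y)\in P$.
\end{proof}

\subsection{End of the proof of Proposition \ref{p.transl}}

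Let $x,x'\in L$. By Lemma \ref{l.product}, (P1) and (P3), the map
\[
w\ \longmapsto\ w'=u(w)\cap s(x')
\]
is a homeomorphism from $s(x)$ onto $s(x')$. Let $w$ tend to an end of $s(x)$. Then $w'$ tends to an end of $s(x')$, so by (P2) both points leave every compact subset of $L$. Since $e^-(w)=e^-(w')$, Lemma \ref{l.endpoints} gives
\begin{align*}
|e^+(x)-e^+(x')|&=|e^+(w)-e^+(w')|\\
&\leq|e^+(w)-e^-(w)|+|e^-(w')-e^+(w')|\ \longrightarrow\ 0 .
\end{align*}
Hence $e^+$ is constant on $L$, and by symmetry so is $e^-$. The two constants are equal by Lemma \ref{l.endpoints}(ii) and distinct by Lemma \ref{l.endpoints}(iii). This contradiction proves Proposition \ref{p.transl}, and completes the proof of Theorems A and B. \qed

\begin{remark}
For the time one map of the suspension of a pseudo-Anosov homeomorphism, a lifted fiber satisfies \eqref{eq.linear} and all of Lemma \ref{l.endpoints}. There the foliations have prongs, and $P$ is not open. So the argument depends on the absence of singularities, which enters through (P3).
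\end{remark}

\end{document}
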